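\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label={\rm(\roman*)},leftmargin=24pt}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\BC}{\mathbb C}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\YY}{\mathcal Y}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Mod}[1]{#1\mbox{-mod}}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\tH}{\widetilde H}
\newcommand{\tG}{\widetilde G}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
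\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title{On nonsemisimple Hopf algebras of dimensions $4p$ and $8p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ng and Wang classified the nonsemisimple Hopf algebras of dimension $24$. They conjectured that, for every odd prime $p$, their Hopf algebra $\N(2p,-1)$ and its dual are the only Hopf algebras $H$ of dimension $8p$ such that the Chevalley property fails for both $H$ and $H^*$. We prove this for all sufficiently large $p$, and so classify the nonsemisimple Hopf algebras of dimension $8p$ for all but finitely many primes.

We also prove, for every odd prime $p$, that a nonsemisimple Hopf algebra of dimension $4p$ is pointed or has a pointed dual. This was known for $p\le 11$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

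Over an algebraically closed field $\kk$ of characteristic zero, Hopf algebras have been classified in only a few infinite families of dimensions. They are group algebras or their duals in prime dimension \cite{Zhu}, in dimension $2p$ \cite{Ng}, and, by a recent theorem of Zhen, Liu and Yu \cite{ZLY}, in dimension $pq$ for any distinct primes $p,q$. In dimensions $4p$ and $8p$, with $p$ an odd prime, there are nonsemisimple examples. Cheng and Ng \cite{CN} classified those of dimension $4p$ for $p\le11$. Beattie, Garc\'ia, Ng and Roat \cite{BGNR} determined those of dimension $8p$ that have the \emph{Chevalley property}, that is, whose coradical is a Hopf subalgebra. Ng and Wang \cite{NW} then constructed a Hopf algebra $\N(2p,-1)$ of dimension $8p$ such that neither it nor its dual has this property.

\begin{conjecture}[{\cite[Conjecture 1.1]{NW}}]\label{conj}
Let $p$ be an odd prime and $H$ a Hopf algebra of dimension $8p$. If neither $H$ nor $H^*$ has the Chevalley property, then $H$ or $H^*$ is isomorphic to $\N(2p,-1)$.
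\end{conjecture}

They proved the conjecture for $p=3$, and for all $p$ when $H$ has a Hopf subalgebra of dimension $p$ or $2p$. The remaining difficulty is to exclude Hopf algebras in which $p$ does not divide the dimension of any proper Hopf subalgebra or quotient. We do this for all but finitely many $p$.

\begin{thm}\label{t:8p}
There is an effectively computable constant $p_0$ such that Conjecture~\ref{conj} holds for every prime $p\ge p_0$. For every odd prime $p$, its conclusion holds whenever $H$ or $H^*$ has a proper Hopf subalgebra of dimension divisible by $p$.
\end{thm}

Combined with \cite{BGNR}, this classifies the nonsemisimple Hopf algebras of dimension $8p$ for $p\ge p_0$ (Corollary~\ref{c:list}). We do not prove the whole conjecture. The constant $p_0$ given by our proof is very large, and the primes $5\le p<p_0$ remain open. In dimension $4p$ no restriction on $p$ is needed.

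\begin{thm}\label{t:4p}
Let $p$ be an odd prime and $H$ a nonsemisimple Hopf algebra of dimension $4p$. Then $H$ or $H^*$ is pointed.
\end{thm}

Both proofs use the projective $H$-module $\St$ generated by the regular character of $H^*$, which we call the \emph{Steinberg module}. If $\St$ factors through a Hopf quotient of dimension prime to $p$, then $H$ has a semisimple Hopf subalgebra of dimension divisible by $p$ (Lemma~\ref{l:coinv}). To control $\St$, we describe the $p$-adic Grothendieck ring near the dimension character (Proposition~\ref{p:local}). The description resembles Brauer's theory of blocks of defect one \cite{Br}. Our main general result says that, for a pivotal Hopf algebra of dimension $mp$, the dimension of $\St$ is bounded in terms of $m$ alone (Theorem~\ref{t:bound}).

Several ingredients come from earlier work. The idempotent given by the regular character goes back to Larson and Radford \cite{LR}, and Steinberg-like modules of factorizable Hopf algebras appear in \cite{CW}. The comparison of a trace congruence with the dimension formula in Section~\ref{S:4p} is the mechanism of \cite{ZLY}. The alternating form in Lemma~\ref{l:parity} follows \cite{Ng}. Our congruences for indicators are modeled on the proof of Cauchy's theorem for semisimple Hopf algebras \cite{KSZ}; see \cite{NS,KMN,Sh} for indicators without semisimplicity.

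Section~\ref{S:St} introduces the Steinberg module and Section~\ref{S:ind} treats indicators. Section~\ref{S:exc} contains the $p$-adic analysis and the bound on $\dim\St$. Theorems~\ref{t:4p} and~\ref{t:8p} are proved in Sections~\ref{S:4p} and~\ref{S:8p}.

\medskip
\noindent\textit{Conventions.}\ Hopf algebras and modules are finite-dimensional, and we use standard facts from \cite{Ra,EGNO}. In particular, $\Ext^1_H(\kk,\kk)=0$, projective modules are injective, and the socle of the projective cover $P(V)$ of a simple module $V$ has dimension $\dim V$. A tensor subcategory of $\Mod H$ is a category $\Mod{\bar H}$ for a Hopf quotient $\bar H$, and its \emph{dimension} is $\dim\bar H$. We call $H$ \emph{pivotal} if $S^2$ is conjugation by a grouplike element $g$. The \emph{pivotal cover} of $H$ is $\tH=H\rtimes\kk\langle g\rangle$, where $g$ acts by $S^2$ and has the same order as $S^2$.

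Every Hopf algebra is defined over a finitely generated field, and the existence of a semisimple Hopf subalgebra of given dimension is unaffected by extensions of algebraically closed fields. In proving such existence statements we therefore take $\kk=\BC$. We fix an isomorphism $\BC\cong\overline\Q_p$ and denote by $\mathfrak p$ the maximal ideal of the integers of $\overline\Q_p$.

\section{The Steinberg module}\label{S:St}

In this section, we define the Steinberg module of a Hopf algebra $H$ of dimension $n$. We show how it produces semisimple Hopf subalgebras, and that it extends to a simple module over the Drinfeld double when $H$ is pivotal.

\subsection{Grothendieck rings and regular characters}
Characters identify the Grothendieck ring $\Gamma$ of $\Mod H$ with a subring of $H^*$. They identify the Grothendieck ring $\Gamma'$ of $\Mod{H^*}$ with a subring of $H$ consisting of cocommutative elements. We use one letter for a module and its class, and a subscript for extension of scalars. The Perron--Frobenius theorem gives the following.
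\begin{itemize}
\item[(PF)] If $a$ is a nonnegative combination of simple modules, every eigenvalue of $a$ on a $\Gamma_\BC$-module has absolute value at most $\dim a$. In case of equality, the eigenvalue is $\dim a$ times a root of unity.
\end{itemize}
The Grothendieck group $\PP$ of projective modules is a nonunital ring and a $\Gamma$-bimodule, and the Cartan map $\PP\to\Gamma$ respects both structures. Put $\nu_1(P)=\dim\Hom_H(\kk,P)$. Then
\begin{equation}\label{e:pair}
\nu_1(PV^*)=\dim\Hom_H(V,P),\qquad \nu_1(aP)=\nu_1(Pa^{**}).
\end{equation}
In particular, $(P,a)\mapsto\nu_1(Pa)$ is a perfect pairing $\PP\times\Gamma\to\Z$.

The regular class $\rho=\sum_V\dim P(V)\cdot V$, summed over the simple modules, satisfies $a\rho=\rho a=(\dim a)\rho$. Thus $e_0=\rho/n$ is a central idempotent of $\Gamma_\Q$. Let $e_0'\in\Gamma'_\Q\subset H$ be the corresponding idempotent for $H^*$. Both are fixed by the antipode. Define
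\[
\St=He_0',\qquad s=s(H)=\dim\St,\qquad \tau(a)=\langle a,e_0'\rangle\quad(a\in\Gamma_\BC).
\]
Then $n\tau$ is the character of the $\Gamma_\BC$-module $H^*$, so $n\tau(e)=\dim eH^*=\dim H^*e$ for idempotents $e$. Moreover,
\begin{equation}\label{e:tau}
\tau(V)=\dim\Hom_H(\St,V)=\tau(V^*),\qquad \tau(\kk)=1,\qquad s=n\tau(e_0)=s(H^*).
\end{equation}

Let $\Lambda\in H$ be a left integral and $\lambda\in H^*$ a right integral with $\lambda(\Lambda)=1$. Radford's trace formula states that $\Tr(\phi)=\lambda(S(\Lambda_2)\phi(\Lambda_1))$ for $\phi\in\End_\kk(H)$.

\begin{lem}\label{l:parity}
Suppose that $H$ is nonsemisimple and that $S^2$ has $2$-power order. Let $e\in H$ be an idempotent with $S^2(e)=e$.
\begin{enumerate}
\item $\dim He$ is even. In particular $s$ is even, and so is $\dim P(V)$ for every simple $V\cong V^{**}$.
\item If $G(H)$ and $G(H^*)$ are trivial and $S(e)=e$, then $4\mid\dim He$.
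\end{enumerate}
\end{lem}
\begin{proof}
The trace of $x\mapsto S^2(x)e$ is $\ve(\Lambda)\lambda(e)=0$, and a vanishing sum of roots of unity of $2$-power order has an even number of terms. If $V\cong V^{**}$, then $S^2$ fixes a primitive idempotent of $\End_\kk(V)$, which lifts to a fixed primitive idempotent of $H$. This proves (i).

In (ii), $H$ and $H^*$ are unimodular. Hence $S^4=\id$, $\lambda\circ S=\lambda$ and $\lambda(xy)=\lambda(S^2(y)x)$. The form $B(x,y)=\lambda(S(x)y)$ is therefore nondegenerate on $He$ and satisfies $B(x,y)=B(y,S^2x)$. It is nondegenerate and alternating on the $(-1)$-eigenspace of $S^2$, so this eigenspace has even dimension. It has half the dimension of $He$, since $\Tr(S^2|_{He})=0$.
\end{proof}

\subsection{The twisted adjoint action}
Put $h\triangleright x=h_2xS(h_1)$ and $x\leftharpoonup\varphi=\varphi(x_1)x_2$ for $h,x\in H$ and $\varphi\in H^*$. If $\varphi$ is a trace function, then $\leftharpoonup\varphi$ commutes with $\triangleright$ and with the right coaction $\Delta$. Thus, for an idempotent $e\in\Gamma_\BC$, the space $H\leftharpoonup e$ is a $\triangleright$-submodule and a right coideal, of dimension $n\tau(e)$.

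\begin{lem}\label{l:coinv}
Let $\pi\colon H\to\bar H$ be a Hopf surjection and $R=\{r\mid r_1\ot\pi(r_2)=r\ot1\}$.
\begin{enumerate}
\item If $Q$ is a $\triangleright$-submodule of $H$ on which the action factors through $\pi$, then $rx=xS^2(r)$ for all $r\in R$ and $x\in Q$.
\item If $\St$ is an $\bar H$-module, then $S^2|_R=\id$.
\item If $S^2|_R=\id$, then $H$ has a semisimple Hopf subalgebra of dimension divisible by $n/\dim\bar H$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\Delta(R)\subseteq H\ot R$ and $\pi(r)=\ve(r)1$ for $r\in R$. Hence $rx=(r_2\triangleright x)S^2(r_1)=xS^2(r)$, which is (i). Since $e_0'$ is cocommutative, $e_0'\triangleright1=1$. So $H\triangleright1$ is a quotient of $\St$, and (ii) is the case $x=1$ of (i).

In (iii), $S^2(r_1)\ot r_2=r_1\ot r_2$, so $S^2$ is the identity on the subcoalgebra generated by $R$. It is then the identity on the Hopf subalgebra generated by $R$, which is therefore semisimple (cf.\ \cite[Proposition 3.18]{XH}). This Hopf subalgebra is free over $R$ by \cite{Sk}, and $\dim R=n/\dim\bar H$.
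\end{proof}

\begin{prop}\label{p:simple}
Let $H$ be pivotal. For every idempotent $b\in\Gamma'_\BC$, the $H$-module $Hb$ extends to a $D(H)$-module. For $b=e_0'$, the extension can be chosen simple and projective. In particular, the class of $\St$ is central in $\Gamma$.
\end{prop}
\begin{proof}
Let $\YY$ be the category of anti-Yetter--Drinfeld modules \cite{HKRS}: left modules with a right coaction $\delta$ such that $\delta(hv)=h_2v_0\ot h_3v_1S(h_1)$. Replacing the coaction by $v\mapsto v_0\ot v_1g$ identifies $\YY$ with $\Mod{D(H)}$. The left regular module lies in $\YY$ with $\delta(h)=h_2\ot h_3S(h_1)$, and $Hb$ is a subobject because $\delta(b)=b\ot1$.

The object $I=(H,\triangleright,\Delta)$ also lies in $\YY$. Sending $\varphi$ to $v\mapsto\varphi(v_0)v_1$ is a bijection $\Hom_H(M,\kk)\to\Hom_\YY(M,I)$. Consider the direct summand $Q_0=H\leftharpoonup e_0$ of $I$, which has dimension $s$.

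First, $\End_\YY(Q_0)=\kk$. Indeed, the identity $hx=h_2\triangleright(xh_1)$ shows that $\Hom_H(I,\kk)$ consists of the trace functions $\varphi$, so the endomorphisms of $I$ are the maps $\leftharpoonup\varphi$. Applying $\lambda\ot\varphi$ to the coproduct of $S(\Lambda_2)h\Lambda_1$ gives
\[
\rho(h)\varphi(1)=\lambda(S(\Lambda_4)h_1\Lambda_1)\,\varphi(S(\Lambda_3)h_2\Lambda_2)=\rho(h_1)\varphi(h_2).
\]
Thus $e_0\varphi=\varphi(1)e_0$, as required.

Next, $Q_0$ is injective. Let $M\subseteq M'$ in $\YY$. A morphism $M\to Q_0$ corresponds to $\varphi\in\Hom_H(M,\kk)$ with $\varphi(v)=\varphi(v_0)e_0(v_1)$. Let $V$ be the regular module. The $H$-module $\End_\kk(V)=V\ot V^*$ is injective, so $v\mapsto\varphi(v)\id_V$ extends to an $H$-linear map $\Phi\colon M'\to\End_\kk(V)$. Put $\varphi'(v)=\frac1n\Tr_V(v_1\Phi(v_0))$. Then $\varphi'$ extends $\varphi$, and
\[
n\varphi'(hv)=\Tr_V\bigl(h_4v_1S(h_1)h_2\Phi(v_0)S(h_3)\bigr)=\ve(h)\,n\varphi'(v).
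\]
The morphism $M'\to I$ defined by $\varphi'$, followed by the projection to $Q_0$, is the required extension.

The algebra $D(H)$ is symmetric, so an injective module with endomorphism ring $\kk$ is simple and projective. Finally, $h\mapsto h\triangleright1$ is a nonzero morphism $He_0'\to Q_0$ between objects of the same dimension, hence an isomorphism.
\end{proof}

\section{Indicators of projective modules}\label{S:ind}

In this section $H$ is pivotal. We relate the higher indicators of projective modules to Galois conjugation and deduce a form of Cauchy's theorem. Fix a finitely generated field $k_0\subset\BC$ over which $H$, $g$, and all simple and indecomposable projective modules are defined.

For a module $V$, let $\RR_V$ be the invertible operator $v\ot x\mapsto x_2v\ot x_1$ on $V\ot H$. The first assertion below is a form of a theorem of Etingof and Gelaki \cite{EG}.

\begin{lem}\label{l:N}
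The eigenvalues of $\RR_H$ are roots of unity. Let $N$ be the least common multiple of their orders. If $p$ is a prime with $e_0\in\Gamma_{\Z_p}$, then $p\nmid N$.
\end{lem}
\begin{proof}
Let $\xi$ be an eigenvalue of $\RR_H$, and let $\mu(V)$ be its algebraic multiplicity for $\RR_V$. Then $\mu$ is a linear form on $\Gamma$ with $\mu(\rho)>0$. The operator $\RR_{V^{\ot r}}$ is the $r$-th power of
\[
v_1\ot\cdots\ot v_r\ot x\longmapsto x_2v_r\ot v_1\ot\cdots\ot v_{r-1}\ot x_1 .
\]
Hence, for $V$ defined over $k_0$, the number $\mu(V^r)$ is a sum of degrees of irreducible factors of $X^r-\xi$ over $k_0(\xi)$.

If $\xi$ is not a root of unity, then $X^\ell-\xi$ is irreducible for all large primes $\ell$. So all these primes divide $\mu(\rho^\ell)=n^{\ell-1}\mu(\rho)$, which is absurd. If $p$ divides the order of $\xi$, then each root of $X^{p^j}-\xi$ has order divisible by $p^j$. Hence $\mu(V^{p^j})\to0$ in $\Z_p$, uniformly in $V$. By density, $\mu(a^{p^j})\to0$ for all $a\in\Gamma_{\Z_p}$. This fails for the idempotent $e_0$, so $e_0\notin\Gamma_{\Z_p}$.
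\end{proof}

The rotation $v\ot v'\mapsto v'\ot g^{-1}v$ maps the invariants of $V\ot V'$ to those of $V'\ot V$. For $P$ projective it gives an operator of order dividing $k$ on the invariants of $P^{\ot k}$. Its trace is the indicator $\nu_k(P)$.

\begin{lem}\label{l:ind}
\begin{enumerate}
\item $\nu_k$ is a linear form on $\PP$, and $\nu_k(PP')=\nu_k(P'P)$.
\item $\nu_k(P)$ is a polynomial in $k$ on each residue class modulo $N$.
\item For every large prime $\ell$, the form $\nu_\ell$ is $\Z$-valued, and
\[
\nu_\ell(a^{\ell^{j-1}})\equiv\nu_1(a^{\ell^j})\pmod{\ell^j}\qquad(a\in\PP_{\Z_\ell},\ j\ge1).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Since $\End_\kk(P)$ is projective, $\id_P=\Lambda_1uS(\Lambda_2)$ for some linear map $u\colon P\to P$. Then $\Lambda\circ(u\ot\id\ot\cdots\ot\id)$ is a projection of $P^{\ot k}$ onto its invariants. Consequently
\[
\nu_k(P)=\Tr_P\bigl(g^{-1}\Lambda_1u\Lambda_2\cdots\Lambda_k\bigr),
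\]
which is additive in $P$. Since $x_1\cdots x_j=(\id\ot\ve)\RR_H^j(1\ot x)$, the formula also gives (ii). The rotation identifies the operators defining $\nu_k(PP')$ and $\nu_k(P'P)$, which completes (i).

For large $\ell$, the field $k_0$ is linearly disjoint from the $\ell$-power cyclotomic fields. So all primitive $\ell^j$-th roots of unity have the same multiplicity $\mu$ for the rotation on the invariants of $P^{\ot\ell^j}$. The trace of its $\ell^{j-1}$-th power is therefore $\nu_\ell(P^{\ell^{j-1}})=\nu_1(P^{\ell^j})-\ell^j\mu$. Now (iii) follows by density.
\end{proof}

For $k$ prime to $N$, let $\sigma_k$ be the automorphism $\zeta_N\mapsto\zeta_N^k$ of $\Q(\zeta_N)$.

\begin{prop}\label{p:galois}
Let $F$ be a subring of $\PP_\Q$ which is a number field, and write $\nu_1|_F=\Tr_{F/\Q}(b\,\cdot)$ with $b\in F$. Then $\Q(b)$ embeds in $\Q(\zeta_N)$, and $\nu_k|_F=\Tr_{F/\Q}(\sigma_k^{-1}(b)\,\cdot)$ for all $k$ prime to $N$.
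\end{prop}
\begin{proof}
Write $\nu_k|_F=\Tr(b_k\,\cdot)$ with $b_k\in F\ot\BC$. For a large prime $\ell$, the ring $\mathcal O_F\ot\Z_\ell$ is unramified and contained in $\PP_{\Z_\ell}$. It is spanned by the elements $a$ with $a^{\ell^i}=a$ for some $i\ge1$, and its Frobenius automorphism $\phi_\ell$ sends such an $a$ to $a^\ell$. Letting $j-1$ run through the multiples of $i$ in Lemma~\ref{l:ind}(iii) gives $\nu_\ell(a)=\nu_1(\phi_\ell(a))$. Hence $b_\ell$, which lies in $F$, equals $\phi_\ell^{-1}(b)$.

In particular, $b_\ell$ is one of the finitely many roots in $F$ of the minimal polynomial of $b$. By Lemma~\ref{l:ind}(ii) and Dirichlet's theorem, $b_k$ is constant on each invertible residue class modulo $N$. Thus $\phi_\ell(b)=b$ for all large primes $\ell\equiv1\pmod N$, and these primes split completely in $\Q(b)$. By Chebotarev's theorem, $\Q(b)$ embeds in $\Q(\zeta_N)$. Then $\phi_\ell(b)=\sigma_\ell(b)$ for all large $\ell$, and the formula follows.
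\end{proof}

\begin{cor}\label{c:cauchy}
Let $L$ be a Hopf algebra whose dimension is divisible by a prime $p$ but not by $p^2$. Suppose that $L$ is pivotal or that $S^2$ has order prime to $p$. Then some projective $L$-module has dimension prime to $p$.
\end{cor}
\begin{proof}
Passing to the pivotal cover in the second case, we may assume that $L=H$ is pivotal. If $p$ divides every $\dim P(V)$, then $e_0\in\Gamma_{\Z_p}$, so $p\nmid N$ by Lemma~\ref{l:N}. Proposition~\ref{p:galois}, applied to the span of the regular module, gives $\nu_p(H)=\nu_1(H)=1$. But $\nu_p(H)$ is the trace of an operator of order dividing $p$ on a space of dimension $n^{p-1}$. Hence $\nu_p(H)\equiv0\pmod{\mathfrak p}$, a contradiction.
\end{proof}

\section{Exceptional characters and the dimension of $\St$}\label{S:exc}

In this section $n=mp$, where $p$ is an odd prime not dividing $m$, and either $H$ is pivotal or $S^2$ has order prime to $p$. We describe the characters of $\Gamma$ linked to $\dim$ modulo $p$ and use them to bound $s$.

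\subsection{The local structure}
Let $G$ be a subgroup of $G(H^*)$ of order prime to $p$, and put $e_G=|G|^{-1}\sum_{\beta\in G}\beta$. Choose a primitive idempotent $f\in\Gamma_{\Z_p}$ with
\[
\dim f=1,\qquad f^*=f,\qquad f=e_Gfe_G .
\]
To find one, take the central idempotent of $\Gamma_{\Z_p}/\rad$ belonging to $\dim$ modulo $p$, and lift it to $e_G\Gamma_{\Z_p}e_G$. Average the lift over the group generated by $*$, whose order is prime to $p$. If $x$ is the result, then $f=\lim_jx^{p^j}$ has the required properties. Put $E=f\Gamma_{\Z_p}f$.

\begin{prop}\label{p:local}
The Cartan map $f\PP_{\Z_p}f\to E$ is an isomorphism, and $a^{**}=a$ for $a\in E$. There is a totally ramified extension $K/\Q_p$ such that
\[
E\cong\{(a,b)\in\Z_p\times\mathcal O_K\mid a\equiv b\!\!\pmod{\mathfrak p}\},
\]
where the first coordinate is $\dim$.
\end{prop}
\begin{proof}
The image of the Cartan map is an ideal of the local ring $E$, and it contains a unit by Corollary~\ref{c:cauchy}. By \eqref{e:pair}, $\nu_1$ pairs $f\PP_{\Z_p}f$ perfectly with $E$. So the ranks agree and the map is an isomorphism. We regard $\nu_1$ as a form on $E$. The pairing $\nu_1(xy)$ is perfect, and $\nu_1(\rho x)=\dim x$.

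Let $J$ be the kernel of $\dim$ on $E$, and let $E'=E/\Z_p\rho$, identified with $(1-e_0)E$. Then $\nu_1$ pairs $E'$ perfectly with $J$. Also $J\subset E'$ and $E'/J=\Z_p/n\Z_p=\mathbb F_p$, so $J$ is the radical of $E'$.

The right $E'$-module $p^{-1}E'/E'$ has nonzero socle, so there is $x\in E'_{\Q_p}\setminus E'$ with $xJ\subseteq E'$. If $xJ\subseteq J$, then $\nu_1(xJ)\subseteq\Z_p$, which forces $x\in E'$. Hence the right ideal $xJ$ is $E'$, and $J=\varpi E'$ with $\varpi=x^{-1}$. It follows that $E'=\Z_p[\varpi]$ is a commutative discrete valuation ring with residue field $\mathbb F_p$. As $E=\Z_pf+J$, this gives the description of $E$. Finally, $\nu_1(xy)=\nu_1(yx)=\nu_1(xy^{**})$ for $x,y\in E$, so $y^{**}=y$.
\end{proof}

Put $t=[K:\Q_p]$. Over $\BC$ we have $f=e_0+e_1+\dots+e_t$, where the $e_i$ are pairwise nonconjugate primitive idempotents of $\Gamma_\BC$ with $e_i\Gamma_\BC e_i=\BC e_i$. For $1\le i\le t$, let $M_i$ be the corresponding simple $\Gamma_\BC$-module and $\chi_i$ its character. We call these characters \emph{exceptional}. Each $fM_i$ is a line, and the $\chi_i|_E$ are the $t$ embeddings of $K$. In particular,
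\begin{equation}\label{e:cong}
\chi_i(faf)\equiv\dim a\pmod{\mathfrak p}\qquad(a\in\Gamma).
\end{equation}
By Galois conjugacy over $\Q_p$, the positive integers $d=\dim M_i$ and $q=n\tau(e_i)$ do not depend on $i$. Thus
\begin{equation}\label{e:main}
n\tau(faf)=s\dim a+q\sum_{i=1}^t\chi_i(faf).
\end{equation}
Since $\tau(f)\in\Z_p$ and $n\tau(f)\le n\tau(e_G)=n/|G|$, we have
\begin{equation}\label{e:w}
s+tq=wp\quad\text{for an integer } 1\le w\le m/|G|,
\end{equation}
and $w=m/|G|$ exactly when $f=e_G$.

Suppose that $f=e_G$. Then $f\Gamma_\Q f$ has a basis indexed by the double cosets $GVG$ of simple modules. So there are exactly $t$ double cosets other than $G$, and each is stable under $V\mapsto V^{**}$. Moreover, $f\Gamma_\Q f$ is the product of $\Q$ and a number field of degree $t$ in which $p$ is totally ramified, and $\sum_i\chi_i$ restricts to the trace of this field.

\subsection{The pivotal case}
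For the rest of this section $H$ is pivotal, so $\nu_1$ is a trace. Let $\hat e_i\in\PP_\BC$ be the lift of $e_i$ given by Proposition~\ref{p:local}. For $r\in\rad\Gamma_\BC$ and $a\in\Gamma_\BC$, we have $\nu_1(r\hat e_ia)=\nu_1(e_iare_i\hat e_i)=0$. Thus $re_i=0$, and similarly $e_ir=0$. It follows that $\Gamma_\BC e_i\Gamma_\BC\cong\End(M_i)$ is a direct factor of $\Gamma_\BC$.

This factor lies in the image of the Cartan map, and by \eqref{e:pair} the corresponding factor of $\PP_\BC$ has the same dimension. We identify the two. On this factor $\nu_1=\chi_i/c_i$ for a nonzero scalar $c_i$. Put
\[
\gamma=dc_1/p .
\]
We view $K$ inside $\BC$ through $\chi_1$, so that $\gamma\in K$.

\begin{prop}\label{p:gamma}
\begin{enumerate}
\item $\gamma$ is cyclotomic, its conjugates have absolute value at most $m$, and $\gamma\ne-m$.
\item If $p\nmid t$, then $\gamma$ is an algebraic integer congruent to $-mtd$ modulo every prime above $p$.
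\item $\St$ acts on each $M_i$ by a Galois conjugate of the nonzero scalar $q\gamma/(md)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $I(V)$ be the injective hull of a simple module $V$. By \eqref{e:pair}, the $I(V)$ and the $V^*$ are dual bases. So the Casimir element $\sum_VI(V)V^*$ acts on $M_1$ by $dc_1$. It is the class of an $n$-dimensional module with a trivial composition factor. By (PF), $dc_1$ is an algebraic integer different from $-n$ whose conjugates have absolute value at most $n$.

Apply Proposition~\ref{p:galois} to the center of the simple factor of $\Gamma_\Q$ that acts on $M_1$. It shows that $c_1\in\Q(\zeta_N)$, which completes (i). Since $\nu_\ell$ is a trace, it also shows that $\nu_\ell(\hat e_i)=1/\sigma_\ell^{-1}(c_i)$ for large primes $\ell$. Likewise $\nu_\ell(H)=1$. Therefore, for every conjugate $c$ of $c_1$, the form
\[
(a,b)\longmapsto a/n+\Tr_{K/\Q_p}(b/c)
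\]
is the restriction of some such $\nu_\ell$, and so is $\Z_p$-valued on $E$. If $p\nmid t$, the different of $K$ is generated by $\varpi^{t-1}$. Taking $a=0$ then gives $p/c\in\mathcal O_K$. Taking $a=b=1$ gives $1/m+tp/c\equiv0$, that is, $c/p\equiv-mt\pmod{\mathfrak p}$. This proves (ii).

By \eqref{e:pair} and \eqref{e:tau}, $q/n=\tau(e_i)=\nu_1(\hat e_i\,\St^*)$. So the central element $\St^*$ acts on $M_i$ by $qc_i/n$. As $*$ permutes $e_1,\dots,e_t$, we obtain (iii).
\end{proof}

Below, the constants implied by $O(\cdot)$ and $\gg$ are effective and depend only on $m$, and $p$ is large in terms of $m$.

\begin{lem}\label{l:loxton}
Let $\xi$ be a cyclotomic integer whose conjugates have absolute value at most $m$. Suppose that $\xi$ is congruent to $a\in\Z$ modulo every prime above $p$. Then there is an integer $\xi_0\equiv a\pmod p$ with $\xi_0=O(1)$. If $\xi\ne\xi_0$, the ramification index of $p$ in $\Q(\xi)$ is $\gg p$.
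\end{lem}
\begin{proof}
By Loxton's theorem \cite{Lo}, $\xi$ is a sum of $O(1)$ roots of unity. Replace each by its part of order prime to $p$, and call the sum $\xi_0$. It lies in a cyclotomic field unramified at $p$, so $p$ divides $\xi_0-a$. The differences of conjugates of $\xi_0$ are then multiples of $p$ with all conjugates $O(1)$. They vanish, and $\xi_0\in\Z$.

If $\xi\ne\xi_0$, then $|\xi-\xi_0|^2$ is totally positive and lies in every prime of $\Q(\xi)$ above $p$. Its trace to the inertia field is a nonzero multiple of $p$, and so has a conjugate at least $p$. That conjugate is a sum of terms $O(1)$, whose number is the ramification index.
\end{proof}

\begin{thm}\label{t:bound}
Let $H$ be a pivotal Hopf algebra of dimension $mp$, with $p$ a prime that is large in terms of $m$. Then $s=O(1)$ and $q\mid mds$. Moreover, one of the following holds.
\begin{enumerate}
\item[\rm(a)] $\St$ generates a tensor subcategory of dimension prime to $p$.
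\item[\rm(b)] $s=w$, and $\St$ acts on $M_1$ by a scalar of degree $\gg p$ over $\Q$.
\end{enumerate}
\end{thm}
\begin{proof}
When $p\nmid t$, let $\gamma_0\equiv-mtd\pmod p$ be the integer attached to $\gamma$ by Lemma~\ref{l:loxton}. Let $t_1$ be the ramification index of $p$ in $\Q(\gamma)$. It divides $t$, since $\gamma\in K$.

\smallskip\noindent\textit{Step 1: $t\gg p$, and $d,q=O(1)$.}
We have $td^2\le n$ and $tq\le n$, so it suffices to prove $td\gg p$. This is clear if $p\mid t$, so let $p\nmid t$. If $\gamma\neq\gamma_0$, then $t\ge t_1\gg p$. If $\gamma=\gamma_0$, then $\gamma>-m$, so $mtd+\gamma$ is a positive multiple of $p$.

\smallskip\noindent\textit{Step 2: $s=O(\sqrt p)$.}
Consider the matrix $(\dim e_iW)$, where $1\le i\le t$ and $W$ runs over the simple $H^*$-modules. We have $\sum_W\dim(e_iW)\dim P(W)=q$. So each row has between $1$ and $q$ nonzero entries, and each nonzero column has at most $\dim W\le q$ nonzero entries. We can therefore choose at least $t/q^2$ rows with disjoint supports, and the matrix has rank $\gg p$.

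Let $e'_j$ be orthogonal primitive idempotents of $\Gamma'_\BC$, one for each irreducible character $\chi'_j$. The form $\langle e_i,\cdot\rangle$ on $\Gamma'_\BC$ is a linear combination of characters of $H$-modules, so
\[
\dim e_iW=\sum_j\langle e_i,e'_j\rangle\,\chi'_j(W).
\]
Hence the matrix $(\langle e_i,e_j'\rangle)$ also has rank $\gg p$. Put $Y_j=He'_j$. Since $\sum_j\dim Y_j\le n$, there is a set $\mathcal J$ of $\gg p$ indices whose columns are independent and for which $\dim Y_j=O(1)$.

By \eqref{e:pair}, $\langle e_i,e'_j\rangle=\nu_1(\hat e_iY_j^*)$. Since $\St$ acts on each $M_i$ by a nonzero scalar, the classes $Y_j^*\,\St$, $j\in\mathcal J$, are linearly independent in $\Gamma$. By Proposition~\ref{p:simple}, each $Y_j^*\ot\St$ is an injective $D(H)$-module. So at least $|\mathcal J|$ distinct simple $D(H)$-modules $X$ occur in their socles. For each of them there is a nonzero map $Y_j^{**}\ot X\to\St$ with $j\in\mathcal J$. It is surjective because $\St$ is simple, so $\dim X\gg s$. Therefore $n^2\ge\sum_X(\dim X)^2\gg ps^2$.

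\smallskip\noindent\textit{Step 3: conclusion.}
Now $0<s<p$, so $p\nmid t$ by \eqref{e:w}. Modulo $p$ we have $q\gamma_0\equiv-mdtq\equiv mds$. Both ends are $O(\sqrt p)$, so
\[
q\gamma_0=mds .
\]
Thus $s=O(1)$ and $q\mid mds$.

Suppose $\gamma\ne\gamma_0$. Then $t_1\gg p$, and $t_1$ divides $p-1$ because $\Q(\gamma)$ is abelian and $p\nmid t_1$. Reducing \eqref{e:w} modulo $t_1$ gives $s=w$. By Proposition~\ref{p:gamma}(iii), (b) holds.

Suppose $\gamma=\gamma_0$. Then $\St$ acts on each $M_i$ by $s$. By (PF), every composition factor $V$ of a tensor power of $\St$ satisfies $\chi_i(V)=d\dim V$. Let $\Mod{\bar H}$ be the subcategory generated by $\St$, and let $\bar e_0$ be the normalized regular character of $\bar H$. Then $\chi_i(\bar e_0)=d$, so $\dim\bar e_0H^*\ge s+tq\ge p$. By the Nichols--Zoeller theorem, $\dim\bar e_0H^*=s(\bar H)\,n/\dim\bar H$. If $p$ divided $\dim\bar H$, this would be $O(1)$, by the bound just proved applied to $\bar H$. So (a) holds.
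\end{proof}

\section{Nonsemisimple Hopf algebras of dimension $4p$}\label{S:4p}

We first collect reductions that apply in both dimensions, and then prove Theorem~\ref{t:4p}. This proof does not use Theorem~\ref{t:bound}.

\subsection{Reductions}
We aim to exclude Hopf algebras with the following property.
\begin{itemize}
\item[$(*)$] Neither $H$ nor $H^*$ has a semisimple Hopf subalgebra of dimension divisible by $p$.
\end{itemize}
Suppose that $\dim H\in\{4p,8p\}$ and that $(*)$ holds. Then $H$ is nonsemisimple, and $G(H)$ and $G=G(H^*)$ are $2$-groups. By Radford's formula for $S^4$, the order of $S^2$ is a power of $2$. Let $\CC_G$ be the tensor subcategory of modules all of whose composition factors are one-dimensional.

\begin{lem}\label{l:star}
Under these assumptions the following hold.
\begin{enumerate}
\item $\St$ lies in no tensor subcategory of dimension prime to $p$.
\item $\CC_G$ has dimension prime to $p$. In particular, $s>2$.
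\item No self-dual two-dimensional simple module generates $\Mod H$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from Lemma~\ref{l:coinv}. Let $A$ be a Hopf quotient of $H$ or $H^*$ whose simple modules are one-dimensional. Its indecomposable projectives have dimension $\dim A/|G(A^*)|$, and $G(A^*)$ is a $2$-group. So $p\nmid\dim A$ by Corollary~\ref{c:cauchy}. This gives (ii), since $s=2$ would imply $\St=P(\kk)\in\CC_G$.

If (iii) fails, the nonsemisimple Hopf algebra $H^*$ is generated by an $S$-stable simple subcoalgebra of dimension $4$. By a theorem of Natale \cite[Proposition 1.3]{Na}, there is then an exact sequence $1\to\kk^F\to H^*\to A\to1$ with $F$ a finite group and $A^*$ pointed. But $p\nmid|F|$ by $(*)$, and $p\nmid\dim A$ by the above.
\end{proof}

We also use the following result on index two, from \cite[Proposition 1.3]{HN} and \cite[Proposition 2.17]{BG}. Let $\pi\colon L\to A$ be a Hopf surjection with $\dim L=2\dim A$. Then one of the following holds.
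\begin{itemize}
\item[(I)] There is an exact sequence $1\to\kk[C_2]\to L\to A\to1$.
\item[(II)] $L^{\co\pi}=\kk1\oplus\kk x$, where $\Delta(x)=x\ot1+a\ot x$, $x^2=0$ and $ax=-xa$ for some $a\in G(L)$.
\end{itemize}
In case (II), $\kk x$ is stable under the adjoint action, so $h_1xS(h_2)=\beta(h)x$ for a character $\beta$. Thus $hx=\beta(h_1)xh_2$, the ideal $\ker\pi=xL$ has square zero, and $\beta$ factors through $A$.

\subsection{The classification}

\begin{prop}\label{p:4p}
No Hopf algebra of dimension $4p$, with $p$ an odd prime, satisfies $(*)$.
\end{prop}
\begin{proof}
Suppose that $H$ does. Hopf algebras of dimension $p$ or $2p$ are semisimple \cite{Zhu,Ng}, so proper tensor subcategories have dimension dividing $4$. By Lemma~\ref{l:star}(iii), there is no self-dual two-dimensional simple module.

After replacing $H$ by $H^*$ if necessary, either $G\ne1$ or both $G$ and $G(H)$ are trivial. By Lemma~\ref{l:parity}, applied to $f\in H^*$, the integer $w$ is even, and it is divisible by $4$ in the second case. Now \eqref{e:w} gives $|G|\le2$ and $f=e_G$. Let $\alpha$ generate $G$.

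\smallskip\noindent\textit{Step 1: a weighted count.}
For a simple module $V\notin G$, put
\[
l(V)=\frac1p\sum_{i=1}^t\bigl(\dim V-\chi_i(fVf)\bigr).
\]
This rational number is positive by (PF), since $fVf\ne(\dim V)f$. As $2\chi_i(fVf)$ is an algebraic integer, \eqref{e:cong} gives $2l(V)\in\Z$. If $|GVG|\le2$, then one of $\alpha V=V$, $V\alpha=V$, $\alpha V=V\alpha$ holds. In each case $\chi_i(fVf)$ is an eigenvalue of $V$ on $M_i$, so $l(V)\in\Z$. Since $\chi_i(\rho)=0$,
\begin{equation}\label{e:count}
\sum_{GVG\ne G}|GVG|\cdot l(V)\cdot\dim P(V)=4t .
\end{equation}
The sum has exactly $t$ terms.

\smallskip\noindent\textit{Step 2: if $\dim V=2$ and $GVG=\{V\}$, then $G=1$ and $V$ is not projective.}
Here $V^{**}\cong V$, so $V\ot V^*$ is self-dual. If $|G|=2$ or $V$ is projective, then $V\ot V^*$ has at least two one-dimensional composition factors. It has no self-dual two-dimensional factor, so all its factors lie in $G$. For $G=1$ this is impossible, since $V\ot V^*$ is then projective and $\Ext^1_H(\kk,\kk)=0$.

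For $|G|=2$ we get $\chi_1(V)\chi_1(V^*)=4$. By (PF), $\chi_1(V)=2\omega$ for a root of unity $\omega\in K$. We have $\omega\ne1$ because $l(V)>0$, and $\omega\equiv1\pmod{\mathfrak p}$. Hence $t\ge p-1$. The integer $q$ is even by Lemma~\ref{l:parity} and Proposition~\ref{p:local}. So $s+tq=2p$ forces $s=2$, contrary to Lemma~\ref{l:star}(ii).

\smallskip\noindent\textit{Step 3: the simple modules.}
If $|GVG|\ge2$, then $|GVG|\,l(V)\ge2$ and $\dim P(V)\ge2$. If $|GVG|=1$, then $\dim P(V)$ is even, and it is at least $4$ by Step 2. So every term of \eqref{e:count} is at least $4$, and hence equal to $4$. Thus each $V\notin G$ is projective, or else $G=1$, $\dim V=2$ and $\dim P(V)=4$.

In either case the projective cover and the injective hull of $V$ have no one-dimensional factor. So $\CC_G$ is a sum of blocks and contains $P(\kk)$. It is nonsemisimple of dimension dividing $4$, hence the module category of Sweedler's algebra $H_4$. Therefore $|G|=2$, the module $P(\kk)$ is two-dimensional with socle $\alpha$, and every simple $V\notin G$ is projective.

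For such a $V$, the module $V^*\ot V$ has the summand $P(\kk)$ and so contains $\alpha$. Likewise $V\ot V^*$ has the summand $P(\alpha)$ and so maps onto $\alpha$. By adjunction,
\[
V\ot\alpha\cong V^{**}\cong\alpha\ot V .
\]
Hence $f$ is central, $|GVG|\le2$ and $l(V)=1$. Either $\dim V=4$ and $GVG=\{V\}$, or $\dim V=2$ and $V^{**}\not\cong V$.

\smallskip\noindent\textit{Step 4: $q\le4$.}
By \eqref{e:main}, $0\le\tau(fVf)=(2\dim V-q)/4$ for $V\notin G$. If $q>4$, every such $V$ has dimension $4$, and the nonnegative integer $\tau(V)=2-q/4$ is zero. Then $\St\in\CC_G$, contrary to Lemma~\ref{l:star}.

\smallskip\noindent\textit{Step 5: the contradiction.}
The $\triangleright$-module $Q=H\leftharpoonup e_1$ has dimension $q\le4$. It is a right coideal, so $\ve\colon Q\to\kk$ is a nonzero module map. Its component outside $\CC_G$ is therefore zero or simple of dimension $2$. Since $S^2$ fixes $e_1$, it induces an isomorphism $Q\cong Q^{**}$. By Step 3 the component is zero, and $Q\in\CC_G$.

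Let $R$ be the $p$-dimensional algebra of coinvariants of $H\to H_4$, with the adjoint action $h\cdot r=h_1rS(h_2)$. For $x\in Q$ and $r\in R$, Lemma~\ref{l:coinv}(i) and $\Delta(Q)\subseteq Q\ot H$ give $x\cdot r=\ve(x)S^{-2}(r)$. On the other hand, $e_1$ is central in $\Gamma_\BC$ and $x=x\leftharpoonup e_1$. So the character of $R$ takes the value $\chi_1(R)\ve(x)$ at $x$. Hence
\[
\Tr(S^{-2}|_R)=\chi_1(R).
\]
The left side lies in a $2$-power cyclotomic field, and the right side in a number field totally ramified at $p$. So both are rational integers, divisible by $p$ by \eqref{e:cong}. The left side is a sum of $p$ roots of unity of $2$-power order, so it is odd. One of these roots is $1$, so the sum equals $p$. Thus $S^2|_R=\id$, and Lemma~\ref{l:coinv}(iii) contradicts $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:4p}]
By Proposition~\ref{p:4p} and duality, we may assume that $H$ has a Hopf subalgebra $B$ of dimension $p$ or $2p$. If $B$ is a group algebra, then $|G(H)|>2$, and this implies that $H$ is pointed \cite[Theorem I]{CN}.

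Otherwise $B^*$ is the group algebra of the dihedral group $D$ of order $2p$. As $H$ is nonsemisimple, $\pi\colon H^*\to\kk[D]$ falls under case (II). Applying $\Delta$ to $h_1xS(h_2)=\beta(h)x$ gives $h_1aS(h_3)\beta(h_2)=\beta(h)a$. So $\pi(a)$ is central in $D$, and $\pi(a)=1$. This contradicts $\beta(a)=-1$.
\end{proof}

\section{Nonsemisimple Hopf algebras of dimension $8p$}\label{S:8p}

We now exclude $(*)$ in dimension $8p$, first in the presence of a suitable Hopf subalgebra and then for large $p$.

\begin{lem}\label{l:proper}
Let $\dim H=8p$ with $p$ an odd prime. If $H$ or $H^*$ has a proper Hopf subalgebra $B$ of dimension divisible by $p$, then $(*)$ fails.
\end{lem}
\begin{proof}
We may assume that $B\subset H$ and that $B$ is nonsemisimple, so $\dim B=4p$. The nonsemisimple pointed Hopf algebras of dimension $4p$ have $2p$ grouplike elements. The only one with a nonpointed dual is
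\[
A=\kk\langle c,y\rangle/(c^{2p}-1,\ y^2-1+c^2,\ cy+yc),
\]
with $c$ grouplike and $y$ skew-primitive; see \cite[\S3.1]{BGNR}. By Theorem~\ref{t:4p} we may therefore assume $B^*\cong A$. Consider the surjection $L=H^*\to A$.

In case (I), $\Mod H$ is a $C_2$-equivariantization of $\Mod B$ \cite[\S3]{NW}. The one-dimensional $B$-modules of order dividing $p$ span a fusion subcategory stable under every tensor autoequivalence. Its equivariantization is a fusion subcategory of $\Mod H$ of dimension $2p$, so $(*)$ fails.

In case (II), $L$ and $A$ have the same simple modules. For a primitive idempotent $e\in L$, the module $Le$ is an extension of $Ae$ by a quotient of $\beta\ot Ae$. The element $c^2$ is central in $A$, and $\beta(c^2)=1$. So $c^2$ acts by the same scalar on all composition factors of $Le$. These scalars grade the tensor category $\Mod L$ faithfully by $C_p$. Hence $L$ has a central grouplike element of order $p$, and $(*)$ fails.
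\end{proof}

\begin{thm}\label{t:sylow}
There is an effectively computable $p_0$ such that no Hopf algebra of dimension $8p$, with $p\ge p_0$ prime, satisfies $(*)$.
\end{thm}
\begin{proof}
Suppose that $H$ satisfies $(*)$. By Lemma~\ref{l:proper}, proper tensor subcategories of $\Mod H$ have dimension dividing $8$. The order $o$ of $S^2$ divides $16$ by Radford's formula. We apply Section~\ref{S:exc} to the pivotal cover $\tH$, with $m=8o$ and with the group $\tG=G(\tH^*)$ of order $o|G|$. The symbols $f,t,d,q,w,\tau,\chi_i$ now refer to $\tH$.

The normalized regular character of $\tH^*$ is $e_0'\cdot\frac1o\sum_ig^i$. So the Steinberg module of $\tH$ restricts to that of $H$, and we denote both by $\St$. By Lemma~\ref{l:star}(i), alternative (b) of Theorem~\ref{t:bound} holds. Thus $s=w\le8/|G|$, with equality exactly when $f=e_{\tG}$. By duality, also $s\le8/|G(H)|$. The integer $s$ is even and larger than $2$. If $s>4$, both groups are trivial, and $4\mid s$ by Lemma~\ref{l:parity}. Hence $s\in\{4,8\}$.

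\smallskip\noindent\textit{Case 1: $s=4$.}
The module $\St$ has the summand $P(\kk)$ and does not lie in $\CC_G$. So its composition factors over $\tH$ are two characters and a two-dimensional module $U$, which stays simple over $H$. The group $\tG$ fixes the line $fM_i$, and $\St$ acts on $M_i$ by a scalar. So $U$ acts on $fM_i$ by a scalar $z_i$, and $z_1$ has degree $\gg p$.

An $\tH$-module with an eigenvalue of degree greater than $8o$ generates $\Mod H$ after restriction. Otherwise its tensor powers would involve at most $8o$ simple $\tH$-modules. By Lemma~\ref{l:star}(iii), $U$ is therefore not self-dual over $H$.

If $\St=P(\kk)\oplus U$ over $H$, then \eqref{e:tau} would make $U$ self-dual. So $\St=P(\kk)$. Its dual is isomorphic to $\St\ot\beta$ for some $\beta\in\tG$, and hence $U^*\cong U\ot\beta$. It follows that $G\ne1$, so $|G|=2$ and $f=e_{\tG}$.

For an $\tH$-module $X$, let $\kappa(X)$ be the number of its one-dimensional composition factors. Since $\St$ is the projective cover of $\kk$, we have $\tau(fXf)=\kappa(X)/(2o)$. Thus \eqref{e:main} reads
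\[
4p\,\kappa(X)=4\dim X+q\sum_i\chi_i(fXf).
\]
For $X=\kk$, $U$ and $U\ot U^*$, this gives
\[
qt=4p-4,\qquad q\sum_iz_i=-8,\qquad q\sum_iz_i^2=4p\kappa-16,
\]
where $\kappa=\kappa(U\ot U^*)\ge1$. The sums are the traces of an algebraic integer and of its square, so they are integers of the same parity. In particular $q\mid8$.

If $q\le2$, there are at least $t\ge2p-2$ simple $H$-modules of dimension at least $2$, including the nonprojective module $U$. Then $8p=\sum_V\dim V\dim P(V)>8+4t\ge8p$, which is absurd. If $q=4$, then $p\kappa-4\equiv-2\pmod2$. If $q=8$, then $p\kappa/2\in\Z$. In both cases $\kappa$ is even.

If $\kappa=4$, then $z_1^2=4$, which is impossible. So $\kappa=2$, and the self-dual module $U\ot U^*$ has a unique two-dimensional composition factor. This factor is self-dual and has the eigenvalue $z_1^2-2$, of degree $\gg p$. It therefore generates $\Mod H$, contrary to Lemma~\ref{l:star}(iii).

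\smallskip\noindent\textit{Case 2: $s=8$.}
Now $G$ and $G(H)$ are trivial and $o=2$. The idempotent $f=e_{\tG}$ is central, so $d=1$. Every Hopf algebra of dimension $2$, $4$ or $8$ has a nontrivial character \cite{St}. Hence every nontrivial simple $H$-module generates $\Mod H$.

We claim that no two-dimensional simple $H$-module $V$ satisfies $V^{**}\cong V$. Such a $V$ extends to $\tH$. If $g$ acts by a scalar, then $S^2$ fixes the matrix coefficients of $V$, which generate $H^*$, and $H$ is semisimple. Otherwise $\Tr_V(g)=0$. The composite $\kk\to V\ot V^*\to\kk$ then vanishes, so $\kk$ occurs at least twice in $V\ot V^*$. Not all factors are trivial, because $\Ext^1_H(\kk,\kk)=0$ and $V$ is simple. So there is a self-dual two-dimensional factor, contrary to Lemma~\ref{l:star}(iii).

The heart $\rad P(\kk)/\operatorname{soc}P(\kk)$ is nonzero, has even dimension, and has no trivial submodule or quotient. By the claim, $\dim P(\kk)\ge6$. There is no two-dimensional projective module $P$, since $P(\kk)$ would be a summand of $P^*\ot P$. Therefore $\St=P(\kk)$, and the heart has dimension $6$.

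For a simple $\tH$-module $X\notin\tG$, we have $\tau(fX)=0$, so \eqref{e:main} gives $q\mid8\dim X$. By Theorem~\ref{t:bound}, $q$ divides $mds=128$. Suppose $q\ge32$. Then all such $X$ have dimension divisible by $4$. So the heart, as an $\tH$-module, has one factor of dimension $4$ and two of dimension $1$. It then has a one-dimensional submodule or quotient, which is impossible. Hence $q\le16$, and $t=(8p-8)/q\ge(p-1)/2$.

By Clifford theory, $t$ is the number of orbits of $V\mapsto V^{**}$ on the nontrivial simple $H$-modules. Each orbit contributes at least $16$ to $\sum_V\dim V\dim P(V)$:
\begin{itemize}
\item If $\dim V\ge4$, this is clear.
\item If $\dim V=3$, either the orbit has two elements or $\dim P(V)\ge6$ by Lemma~\ref{l:parity}.
\item If $\dim V=2$, the orbit has two elements and $\dim P(V)\ge4$.
\end{itemize}
When the contribution is exactly $16$, the module $P(V)$ has no trivial composition factor. But $\Ext^1_H(V,\kk)\ne0$ for some nontrivial simple $V$. Therefore $8p>8+16t\ge8p$, a contradiction.
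\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:8p}]
Suppose that neither $H$ nor $H^*$ has the Chevalley property. Under either hypothesis of the theorem, $(*)$ fails, by Theorem~\ref{t:sylow} or Lemma~\ref{l:proper}. So we may assume that $H$ has a semisimple Hopf subalgebra $B$ of dimension $p$, $2p$ or $4p$.

If $\dim B=4p$, then $H^*\to B^*$ falls under case (II), because $H$ is nonsemisimple. Its kernel is nilpotent, so $B$ is the coradical of $H$, contrary to the assumption. Hence $\dim B\in\{p,2p\}$. By \cite[Theorem 6.9]{NW}, a Hopf algebra of dimension $8p$ with such a Hopf subalgebra is isomorphic to $\N(2p,-1)$, provided that neither it nor its dual has the Chevalley property.
\end{proof}

Let $\mathcal H_{8p}$ and $R_{-1}\#A_{4p}$ be the Hopf algebras occurring in the classification of \cite{BGNR}, as stated in \cite[Theorem 6.3]{NW}. That classification and Theorem~\ref{t:8p} give the following.

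\begin{cor}\label{c:list}
Let $p\ge p_0$ be a prime and $H$ a nonsemisimple Hopf algebra of dimension $8p$. Then $H$ or $H^*$ is pointed, or is isomorphic to $\mathcal H_{8p}$, $R_{-1}\#A_{4p}$ or $\N(2p,-1)$.
\end{cor}

\end{document}
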